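# Non-separable correlation MIMO systems: an error bound depending only on the rank of the covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be an $n\times n$ complex Gaussian channel matrix whose covariance is a sum of $t$ separable terms. For fixed $t$, Rashidi Far, Oraby, Bryc and Speicher described the limiting eigenvalue distribution of $HH^*$ by a system of matrix equations. We show that, with high probability, the Kolmogorov distance between the eigenvalue distribution and the solution of the finite-dimensional equations is at most $C\frac tn\log(2+\frac nt)$. The constant $C$ is absolute, and nothing is assumed about the correlation matrices or the mean. The equations therefore remain valid for all $t=o(n)$, and this range cannot be enlarged. The result follows from a theorem on arbitrary Gaussian Hermitian matrices whose only parameters are the dimension and the rank of the covariance mapping. That theorem also gives the rate $\log N/N$, over the whole real line, for Gaussian block matrices and for all selfadjoint polynomials in GUE and deterministic matrices.

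## 1. Introduction

The capacity of a multiple-antenna channel with channel matrix $H$ is governed by the eigenvalues of $HH^*$. Intersymbol interference, or scattering from several clusters, produces correlations which do not factor into a transmit part and a receive part. For the centered matrix $W=H-\mathbb EH$ one is led instead to

$$\mathbb E[w_{pj}\bar w_{qk}]=\sum_{l=1}^t\Psi^{(l)}_{jk}\hat\Psi^{(l)}_{pq}.\tag{1}$$

Rashidi Far, Oraby, Bryc and Speicher [1] found the limiting eigenvalue distribution of $HH^*$ in two such situations. The first is a fixed array of large blocks. The second is (1) with $t$ fixed and with positive definite factors that converge in distribution. Their theorems give weak convergence without a rate.

Sums of separable terms were studied further by Dupuy and Loubaton [3], Hazarika and Paul [4], and Deitmar [5]. Haagerup and Thorbjørnsen [6] compared resolvents of block matrices with their free counterparts, and Bandeira, Boedihardjo and van Handel [7] did so for general Gaussian matrices. These estimates depend on the size of the covariance and deteriorate near the real axis.

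Bounds in Kolmogorov distance were obtained by Banna and Mai [8] and by Banna and Cébron [9]. They rest on regularity of the limit and give fractional powers of the block size $N$. Precision $N^{-1+\delta}$ comes from local laws. Ajanki, Erdős and Krüger [10] proved these under a flatness assumption, and Erdős, Krüger and Nemish [11] proved them for polynomials under stability assumptions. Guionnet, Huang and Wang [12] recently showed that this stability fails at only finitely many energies. For unitarily invariant ensembles such as the GUE, Claeys, Fahs, Lambert and Webb [13] identified the exact order $\log N/N$.

In this paper we show that for complex Gaussian models no regularity, flatness, stability or norm assumption is needed. If the covariance mapping of an $m\times m$ Gaussian Hermitian matrix has rank $r$, then free probability predicts the number of eigenvalues in every interval up to $O(r\log(2+m/r))$. This includes edges, cusps, singularities of the density and atoms. The reason is that the number of negative eigenvalues and the rank $r$ are both invariant under congruence. We may therefore rescale the matrix repeatedly while its free model is being replaced by the Gaussian one.

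Several ingredients have earlier sources. Interpolation between Gaussian and free variables is used in [14, 7], and Itô calculus for rigidity estimates in [15]. Our initial normalization is a form of Gurvits' operator scaling [16], which Mai and Speicher [17] connected with determinants of semicircular elements. The potential which governs the later rescalings is modeled on the optimal designs of Kiefer and Wolfowitz [18] and on Pisier's noncommutative version of John's theorem [19].

Section 2 states the results for $HH^*$. Section 3 deduces them from the selfadjoint result, Theorem 3. Section 4 discusses examples and sharpness. Appendix I collects prerequisites, Appendix II proves Theorem 3, and Appendix III treats polynomials.

## 2. Eigenvalue distribution of $HH^*$

We write $\mu_T$ for the normalized spectral distribution of a selfadjoint $T$, and put

$$d_K(\mu,\mu')=\sup_x|\mu((-\infty,x))-\mu'((-\infty,x))|,\qquad \Delta(r,m)=r\log\Big(2+\frac mr\Big).$$

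The function $\Delta$ is increasing in both variables. The letter $C$ denotes an absolute constant, which may change from line to line. A centered complex Gaussian matrix $W$ is *circular* if $\mathbb E[w_{pj}w_{qk}]=0$ for all indices.

### 2.1. Block matrices

**Theorem 1.** *Let $H=(H^{(i,k)})$ be an $a\times b$ array of $N\times N$ blocks. Assume that $H$ is centered circular Gaussian with*

$$\mathbb E\big[h^{(i,k)}_{pq}\,\bar h^{(j,l)}_{p'q'}\big]=\frac{\delta_{pp'}\delta_{qq'}}{(a+b)N}\,c(i,k;j,l)$$

*for an arbitrary covariance function $c$. Let $\mu$ be the limiting distribution of $HH^*$ as $N\to\infty$, as in [1, Theorem 1]. Put $\Delta=\Delta(\min(a,b)^2,(a+b)N)$. Then for all $N\ge1$ and $u\ge0$,*

$$\mathbb P\Big(d_K(\mu_{HH^*},\mu)>\frac{C\Delta+u}{aN}\Big)\le e^{-u^2/(C\Delta)}.$$

For fixed $a$ and $b$, the distance is thus almost surely $O(\log N/N)$, with a constant independent of $c$.

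### 2.2. Non-separable correlated fading

Let $H=H_0+W$ be an $n\times n'$ matrix, where $H_0$ is deterministic and $W$ is centered circular Gaussian with covariance (1). The individual matrices $\Psi^{(l)},\hat\Psi^{(l)}$ need not be positive or Hermitian. Any normalizing factor is absorbed in them. Define

$$\begin{aligned}\eta_1(B)&=\mathbb E[WBW^*]=\sum_l\hat\Psi^{(l)}\operatorname{Tr}(B\Psi^{(l)T}),\\ \eta_2(B)&=\mathbb E[W^*BW]=\sum_l\Psi^{(l)T}\operatorname{Tr}(B\hat\Psi^{(l)}).\end{aligned}$$

For $z\in\mathbb C^+$ consider the system

$$\begin{aligned}\mathcal G_1&=\big[z(I-\eta_1(\mathcal G_2))-H_0(I-\eta_2(\mathcal G_1))^{-1}H_0^*\big]^{-1},\\ \mathcal G_2&=\big[z(I-\eta_2(\mathcal G_1))-H_0^*(I-\eta_1(\mathcal G_2))^{-1}H_0\big]^{-1}.\end{aligned}\tag{2}$$

For $H_0=0$ this is the finite-dimensional form of the system in [1].

**Theorem 2.** *Take $\sqrt z\in\mathbb C^+$. The system (2) has exactly one solution for which $\sqrt z\,\mathcal G_1$ and $\sqrt z\,\mathcal G_2$ have negative definite imaginary parts. The function $\frac1n\operatorname{Tr}\mathcal G_1(z)$ is the Cauchy transform $\int(z-x)^{-1}d\mu(x)$ of a probability measure $\mu$. With $\Delta=\Delta(t,n+n')$ we have, for all $u\ge0$,*

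$$\mathbb P\Big(d_K(\mu_{HH^*},\mu)>\frac{C\Delta+u}{n}\Big)\le e^{-u^2/(C\Delta)}.$$

Since $\Delta\ge\log n$, we can take $u$ to be a large multiple of $\Delta$ and apply the Borel–Cantelli lemma. Along any sequence of models with $n\to\infty$ and $n'=O(n)$, this gives

$$d_K(\mu_{HH^*},\mu)=O\Big(\frac tn\log\Big(2+\frac nt\Big)\Big)\quad\text{almost surely}.$$

The right side tends to zero whenever $t=o(n)$. Here $\mu$ depends on $n$. This is unavoidable in a uniform bound, because the correlation matrices may converge arbitrarily slowly or not at all.

## 3. Eigenvalue distribution for selfadjoint matrices

### 3.1. Selfadjoint Gaussian matrices

Every Hermitian $m\times m$ matrix with jointly Gaussian entries can be written as

$$X=A_0+\sum_{\alpha\ge1} g_\alpha A_\alpha,$$

with finitely many deterministic Hermitian $A_\alpha$ and independent standard real Gaussians $g_\alpha$. Its *covariance mapping* and its *free model* are

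$$\eta(B)=\sum_{\alpha\ge1} A_\alpha BA_\alpha,\qquad X_{\rm free}=A_0\otimes1+S,\qquad S=\sum_{\alpha\ge1} A_\alpha\otimes\mathsf s_\alpha,$$

where the $\mathsf s_\alpha$ are free standard semicircular elements. The rank of $\eta$, as a linear map on $M_m(\mathbb C)$, is the least number of terms needed to write the covariance of $X$ in the form (1).

**Theorem 3.** *If $\eta$ has rank at most $r$, where $r\ge1$, and $\Delta=\Delta(r,m)$, then for all $u\ge0$,*

$$\mathbb P\big(m\,d_K(\mu_X,\mu_{X_{\rm free}})>C\Delta+u\big)\le e^{-u^2/(C\Delta)}.$$

The proof is in Appendix II.

### 3.2. Proof of Theorems 1 and 2

As in [1], pass to

$$X=\begin{bmatrix}0&H\\H^*&0\end{bmatrix},\qquad m=n+n'.$$

By circularity, $\eta$ sends a matrix with diagonal blocks $B_1,B_2$ to $\operatorname{diag}(\eta_1(B_2),\eta_2(B_1))$. So its rank is at most $2t$. The free model has the same shape as $X$, with an off-diagonal block $H_{\rm free}$.

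Put $\zeta=\sqrt z$. By Section 5.2, the matrix-valued Cauchy transform of $X_{\rm free}$ at $\zeta$ is the unique matrix $\mathcal G$ with negative definite imaginary part such that

$$\mathcal G=\begin{bmatrix}\zeta(I-\eta_1(\mathcal G_2))&-H_0\\-H_0^*&\zeta(I-\eta_2(\mathcal G_1))\end{bmatrix}^{-1},$$

where $\zeta\mathcal G_1,\zeta\mathcal G_2$ denote the diagonal blocks of $\mathcal G$. Taking Schur complements gives (2). Conversely, a solution of (2) with the stated signs defines such a $\mathcal G$ by this formula. This proves existence and uniqueness. The upper left block of $(\zeta-X_{\rm free})^{-1}$ is $\zeta(z-H_{\rm free}H_{\rm free}^*)^{-1}$, so $\mu$ is the distribution of $H_{\rm free}H_{\rm free}^*$.

For $x>0$ we have $n\mu_{HH^*}([x,\infty))=m\mu_X([\sqrt x,\infty))$, and the same identity holds for the free model. Hence

$$n\,d_K(\mu_{HH^*},\mu)\le m\,d_K(\mu_X,\mu_{X_{\rm free}}).$$

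Since $\Delta(2t,m)\le2\Delta(t,m)$, Theorem 2 follows from Theorem 3.

In Theorem 1 the covariance has the form (1) with the $a^2$ matrices $e_{ij}\otimes I_N$ as the $\hat\Psi$'s. It also has this form with the $b^2$ matrices $e_{kl}\otimes I_N$ as the $\Psi$'s. By uniqueness, the solution of (2) is the solution for $N=1$ tensored with $I_N$. Thus the measure in Theorem 2 is independent of $N$, and it is the almost sure limit. Theorem 1 follows. ∎

## 4. Results and discussion

### 4.1. Example: intersymbol interference

A channel with $N$ antennas on each side, $L$ taps and frame length $K$ has a block Toeplitz matrix with $a=K$ and $b=K+L-1$; see [1]. Theorem 1 gives, with probability at least $1-N^{-2}$,

$$d_K(\mu_{HH^*},\mu)\le C\,\frac KN\log\Big(2+\frac{(2K+L)N}{K^2}\Big).$$

This holds for every power delay profile and every correlation between the taps. If $L=O(K)$, the frame length may be any $K=o(N)$.

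### 4.2. Convergence speed of capacity

In Theorem 2, let $[0,R]$ contain the spectrum of $HH^*$ and the support of $\mu$. Outside the exceptional event of that theorem, integration by parts gives

$$\Big|\log\det(I+\rho HH^*)-n\int\log(1+\rho x)\,d\mu(x)\Big|\le(C\Delta+u)\log(1+\rho R).$$

This holds simultaneously for all signal-to-noise ratios $\rho>0$.

### 4.3. Sharpness and scope

*The logarithm in Theorem 3 is necessary.* The GUE has $r=1$. By [13], $m\,d_K(\mu_X,\mu_{X_{\rm free}})$ is then of exact order $\log m$ with probability tending to one.

*The factor $t/n$ in Theorem 2 is necessary.* Let $H$ be block diagonal with $t$ independent $N\times N$ blocks, each having independent circular entries of variance $1/N$. Then $n=tN$, the covariance has the form (1), and $\mu$ is the Marchenko–Pastur law on $[0,4]$. The probability that one block contributes an eigenvalue above $4$ is positive for each $N$. By the Tracy–Widom limit [20], it also has a positive limit. Hence

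$$\mathbb E\,d_K(\mu_{HH^*},\mu)\ge\mathbb E\,\mu_{HH^*}((4,\infty))\ge c_0\,t/n$$

for an absolute $c_0>0$. In particular, the condition $t=o(n)$ cannot be weakened.

We do not know whether the logarithm is needed when $1\ll t\ll n$. Our results do not cover non-Gaussian entries, which are allowed in [10, 11, 12]. They also give nothing when $r\ge m$, as for the GOE, whereas the estimates of [7] may still apply there.

## 5. Appendix I: Prerequisites

### 5.1. Notation and inertia

Let $(\mathcal A,\varphi)$ be a von Neumann algebra with a faithful normal tracial state, containing the $\mathsf s_\alpha$. On $M_m(\mathbb C)\otimes\mathcal A$ put

$$E=\mathrm{id}\otimes\varphi,\qquad \tau=\operatorname{Tr}\otimes\varphi.$$

Thus $\tau(1)=m$. We identify a matrix $B$ with $B\otimes1$. The operator norm is $\|\cdot\|$, and $\|T\|_2^2=\tau(T^*T)$. For a positive definite matrix $Y$ we write

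$$T_Y=Y^{-1/2}TY^{-1/2}.$$

For selfadjoint $T$ let $\nu(T)=\tau(1_{(-\infty,0)}(T))$. Sylvester's law of inertia holds in this setting:

$$\nu(B^*TB)=\nu(T)\quad\text{for invertible }B\in M_m(\mathbb C)\otimes\mathcal A.\tag{3}$$

Indeed, let $p=1_{(-\infty,0)}(B^*TB)$ and let $p'$ be the range projection of $Bp$. Then $\tau(p')=\tau(p)$ and $p'\wedge1_{[0,\infty)}(T)=0$, so $\tau(p)\le\nu(T)$. Symmetry gives equality.

Multiplicativity of the Fuglede–Kadison determinant [21] gives

$$\tau\log|T_Y|=\tau\log|T|-\log\det Y.\tag{4}$$

### 5.2. Operator-valued semicircular elements

Let $D$ be a Hermitian matrix, $s\ge0$ and $z\in\mathbb C^+$. Then $M=E[(D+\sqrt sS-z)^{-1}]$, the negative of the Cauchy transform, is the unique solution with $\Im M>0$ of

$$M^{-1}=D-z-s\eta(M).\tag{5}$$

See [2, 22]. Put $\Omega=\Im(-M^{-1})=(\Im z)I+s\eta(\Im M)$. Then

$$M\Omega M^*=M^*\Omega M=\Im M\le\Omega^{-1}.\tag{6}$$

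The equalities are algebraic. The inequality holds because $\Omega^{1/2}M\Omega^{1/2}$ has the form $(B-i)^{-1}$ with $B$ Hermitian.

### 5.3. Completely positive maps

The map $\Theta(B)=\sum_kU_kBU_k^*$ acts on the Hilbert–Schmidt space $M_m(\mathbb C)$ with matrix $\sum_kU_k\otimes\bar U_k$. Its trace is $\sum_k|\operatorname{Tr}U_k|^2$. We use four standard facts.

**(P1)** We have $\|\sum U_k\otimes\bar U_k\|^2\le\|\sum U_kU_k^*\|\,\|\sum U_k^*U_k\|$. This is the operator Cauchy–Schwarz inequality.

**(P2)** If the $U_k$ are Hermitian, then

$$\Big\|\sum U_k\otimes\bar U_k\Big\|=\max\Big\{\sum\operatorname{Tr}(PU_kPU_k):P\ge0,\ \operatorname{Tr}P^2=1\Big\}.$$

Indeed, $\Theta$ is then selfadjoint and preserves Hermitian matrices, and $|\operatorname{Tr}(B\Theta(B))|\le\operatorname{Tr}(|B|\Theta(|B|))$ for Hermitian $B$.

**(P3)** If $\phi$ is completely positive and $\phi(I)\le I$, then $\|\sum\phi(U_k)\otimes\overline{\phi(U_k)}\|\le\|\sum U_k\otimes\bar U_k\|$. Indeed, $\phi\otimes\bar\phi$ is completely positive and subunital, hence contractive.

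**(P4)** If $\Theta(\Omega)\le\gamma\Omega$ for some $\Omega>0$, then all eigenvalues of $\Theta$ have modulus at most $\gamma$. This follows by iterating the inequality.

### 5.4. A geometric mean

For a matrix $w\ge0$ put

$$Q_w(\xi)=\operatorname{Tr}(w^{1/2}\xi w^{1/2}\xi^*),\qquad \xi\in M_m(\mathbb C).$$

This is the geometric mean of the forms $\operatorname{Tr}(w\xi\xi^*)$ and $\operatorname{Tr}(w\xi^*\xi)$. By the theorem of Pusz and Woronowicz [23], it comes from the largest positive sesquilinear form $q$ satisfying

$$|q(\xi,\zeta)|^2\le\operatorname{Tr}(w\xi\xi^*)\operatorname{Tr}(w\zeta^*\zeta)\quad\text{for all }\xi,\zeta.\tag{7}$$

Consequently $Q_{w+w'}\ge Q_w+Q_{w'}$. Since $w\mapsto Q_w$ is also homogeneous of degree one, it is increasing and concave.

## 6. Appendix II: Proof of the main theorem

The main step is an estimate at a single energy.

**Proposition 4.** *Under the assumptions of Theorem 3, for all $u\ge0$,*

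$$\mathbb P\big(|\nu(X)-\nu(X_{\rm free})|>C\Delta+u\big)\le2e^{-u^2/(C\Delta)}.$$

This is trivial if $\eta=0$ or $r\ge m$. By monotonicity of $\Delta$, we may assume that $\eta$ has rank exactly $r$, with $1\le r<m$.

We may also assume that $\tau\log|X_{\rm free}|>-\infty$. By Fubini's theorem this holds for $X_{\rm free}+\delta$ for almost every real $\delta$. Moreover, $\nu(T+\delta)\to\nu(T)$ as $\delta\downarrow0$ for every selfadjoint $T$. The general case therefore follows by Fatou's lemma.

We fix

$$\varepsilon=r/m,\qquad\beta=4\varepsilon^{-2},\qquad\lambda=\varepsilon\beta^{-3}.$$

### 6.1. Smoothing at a matrix scale

Let

$$g(x)=\frac1{1+x^2},\qquad h(x)=\frac2\pi\int_x^\infty g(y)^2\,dy=\frac12-\frac1\pi\Big(\arctan x+\frac x{1+x^2}\Big),$$

and put $h_\pm=h\pm g$. We have $0\le h\le g$ on $[0,\infty)$ and $h(-x)=1-h(x)$, so $h_-\le1_{(-\infty,0)}\le h_+$. Differentiation gives $|xh_\pm'(x)|\le3g(x)$.

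For selfadjoint $\mathcal X\in M_m(\mathbb C)\otimes\mathcal A$ and a matrix $Y>0$ define

$$\Phi_\pm(\mathcal X,Y)=\tau h_\pm(\mathcal X_Y),\qquad V(\mathcal X,Y)=E[g(\mathcal X_Y)],$$

$$\Lambda(\mathcal X,Y)=\log\det Y+\tfrac12\tau\log(1+\mathcal X_Y^2).$$

By (3), for every $Y$,

$$\Phi_-\le\nu(\mathcal X)\le\Phi_+,\qquad\Phi_+-\Phi_-=2\operatorname{Tr}V.\tag{8}$$

**Lemma 5.** *The derivative of $\Lambda(\mathcal X,\cdot)$ at $Y$ in a Hermitian direction $B$ is $\operatorname{Tr}(V(\mathcal X,Y)B_Y)$. If $Y'\ge Y$, then*

$$|\Phi_\pm(\mathcal X,Y')-\Phi_\pm(\mathcal X,Y)|\le3\big(\Lambda(\mathcal X,Y')-\Lambda(\mathcal X,Y)\big).$$

*Proof.* Put $T=Y^{-1/2}$, and let a dot denote differentiation in the direction $B$. Then

$$\dot{\mathcal X}_Y=\dot TT^{-1}\mathcal X_Y+\mathcal X_YT^{-1}\dot T,\qquad\dot TT^{-1}+T^{-1}\dot T=-B_Y.$$

So for smooth $f$ the derivative of $\tau f(\mathcal X_Y)$ is $-\tau(\mathcal X_Yf'(\mathcal X_Y)B_Y)$.

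For $f=\frac12\log(1+x^2)$ we have $xf'=1-g$, which gives the first claim. For $f=h_\pm$ and $B\ge0$, the derivative has modulus at most $3\operatorname{Tr}(VB_Y)$. Integrating along the segment from $Y$ to $Y'$ gives the second claim. ∎

### 6.2. The initial scale

**Lemma 6.** *There is $Y>0$ such that, after replacing every $A_\alpha$ (including $A_0$) by $(A_\alpha)_Y$,*

$$\operatorname{Tr}V(X_{\rm free},I)\le\tfrac32r,\qquad\eta(I)\le\beta I.\tag{9}$$

*Proof.* We have $\Lambda(X_{\rm free},Y)\ge\log\det Y$. By (4) we also have $\Lambda(X_{\rm free},Y)\ge\tau\log|X_{\rm free}|$. Hence

$$f(Y):=\Lambda(X_{\rm free},Y)-\varepsilon\log\det Y\ge(1-\varepsilon)\,\tau\log|X_{\rm free}|>-\infty.$$

The positive definite matrices form a complete Riemannian manifold when a tangent vector $B$ at $Y$ is given the norm $\|B_Y\|_2$. By Lemma 5, the gradient of $f$ has norm $\|V-\varepsilon I\|_2$. By Ekeland's principle [24], a smooth function which is bounded below on a complete manifold has points with arbitrarily small gradient. So there is $Y$ with

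$$\tfrac\varepsilon2I\le V\le\tfrac{3\varepsilon}2I.$$

After the replacement, this matrix $V$ equals $V(X_{\rm free},I)=\Im E[(X_{\rm free}-i)^{-1}]$. The first bound in (9) follows. By (6),

$$\tfrac\varepsilon2\eta(I)\le\eta(V)\le\Omega\le V^{-1}\le\tfrac2\varepsilon I,$$

which is the second bound. ∎

The replacement changes neither $\nu(X)$, nor $\nu(X_{\rm free})$, nor the rank of $\eta$. From now on we assume (9).

### 6.3. A potential for the later scales

The range of $\eta$ is closed under adjoints. Choose a Hilbert–Schmidt orthonormal basis $T_1,\dots,T_r$ of it consisting of Hermitian matrices. Put $\Xi=\sum_jT_j^2$, so that $\operatorname{Tr}\Xi=r$.

For $Y>0$ and $w\ge0$ define the real symmetric $r\times r$ matrix

$$\Gamma_Y(w)=\big[\operatorname{Tr}\big(w^{1/2}(T_j)_Y\,w^{1/2}(T_k)_Y\big)\big]_{j,k}.$$

This is a Gram matrix for $Q_w$. By Section 5.4 it is positive semidefinite, and it is homogeneous, superadditive, increasing and concave in $w$. Put

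$$J(Y)=\max_{w\ge0}\big\{\log\det(I+\lambda^{-1}\Gamma_Y(w))-\operatorname{Tr}w\big\},$$

$$\kappa(Y,V)=\max\big\{\operatorname{Tr}\big[(\lambda+\Gamma_Y(V))^{-1}\Gamma_Y(w)\big]:w\ge0,\ \operatorname{Tr}w=1\big\}.$$

The function $\kappa$ is continuous. It is decreasing in $V$, and $\kappa(Y,V/c)\le c\,\kappa(Y,V)$ for $c\ge1$.

Section 6.4 will show that the interpolation error is small as long as $\kappa$ is bounded. The next lemma restores this bound whenever it is about to fail. The total cost of doing so will be controlled by $J$.

**Lemma 7.**

(a) *$J$ is continuous and nonnegative, and $J(I+\Xi)\le r\log(1/\lambda)$.*

(b) *For every selfadjoint $\mathcal X$ and every $Y>0$, the function $\Lambda(\mathcal X,\cdot)+J$ attains its minimum on $\{Y':Y'\ge Y\}$. Every minimizer $Y'$ satisfies $\kappa(Y',V(\mathcal X,Y'))\le1$.*

*Proof.* The substitution $P=Y^{-1/2}w^{1/2}Y^{-1/2}$ gives

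$$J(Y)=\max_{P\ge0}\Big\{\log\det\big(I+\lambda^{-1}[\operatorname{Tr}(PT_jPT_k)]_{j,k}\big)-\operatorname{Tr}(PYPY)\Big\}.\tag{10}$$

The first term grows logarithmically in $P$, and the subtracted term grows quadratically. So maximizers exist, and they stay in a compact set when $Y$ does. Hence $J$ is continuous. Taking $P=0$ shows that $J\ge0$.

Let $Y=I+\Xi$ and $\Gamma=[\operatorname{Tr}(PT_jPT_k)]_{j,k}$. Then

$$\operatorname{Tr}\Gamma\le\sum_j\operatorname{Tr}(P^2T_j^2)=\operatorname{Tr}(P^2\Xi)\le\operatorname{Tr}(PYPY).$$

Since $\lambda\le1$, we have $\log\det(I+\lambda^{-1}\Gamma)\le r\log(1/\lambda)+\operatorname{Tr}\Gamma$. This proves (a).

In (b), a minimizer exists because $\Lambda(\mathcal X,Y')+J(Y')\ge\log\det Y'$. Fix a minimizer $Y'$, and write $V=V(\mathcal X,Y')$ and $\Gamma=\Gamma_{Y'}$. Let $\mathcal W$ be the set of maximizing $w$ in the definition of $J(Y')$. It is compact, and it is convex by concavity of $\Gamma$.

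By Danskin's theorem [25], the one-sided directional derivative of the maximum in (10) is the largest of the directional derivatives at its maximizers. In a direction $B$ it therefore equals

$$\max_{w\in\mathcal W}\big(-2\operatorname{Tr}(wB_{Y'})\big).$$

Every direction $B\ge0$ is admissible at $Y'$. So minimality and Lemma 5 give

$$\min_{B\ge0,\ \operatorname{Tr}B=1}\ \max_{w\in\mathcal W}\operatorname{Tr}((V-2w)B)\ge0.$$

By the minimax theorem there is $w_0\in\mathcal W$ with $V\ge2w_0\ge w_0$.

For $w\ge0$ and $\delta>0$, superadditivity of $\Gamma$ and optimality of $w_0$ give

$$\log\det\big(\lambda+\Gamma(w_0)+\delta\Gamma(w)\big)-\delta\operatorname{Tr}w\le\log\det(\lambda+\Gamma(w_0)).$$

Differentiating at $\delta=0$ shows that $\kappa(Y',w_0)\le1$. Hence $\kappa(Y',V)\le1$. ∎

### 6.4. The interpolation error

For fixed $Y$, regard $\Phi_\pm(D+\sqrt sS,Y)$ as a function of a Hermitian matrix $D$ and of $s\in[0,1]$. It is smooth up to $s=0$, being real analytic and even in $\sqrt s$. Let $\partial_\alpha$ denote differentiation in $D$ along $A_\alpha$, for $\alpha\ge1$, and put

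$$\mathcal L=-\partial_s+\frac12\sum_\alpha\partial_\alpha^2,\qquad\gamma=\gamma(s)=\min(1/s,4\beta)\ge1.$$

**Lemma 8.** *Let $\mathcal X=D+\sqrt sS$. If $Y\ge I$ and $\kappa(Y,V(\mathcal X,Y))\le2$, then*

$$|\mathcal L\Phi_\pm|+\sum_\alpha|\partial_\alpha\Phi_\pm|^2\le Cr\gamma(s).$$

*Proof.* For $z\in\mathbb C^+$ put $F(z)=\tau\log(\mathcal X_Y-z)$, with the principal branch. Then

$$\Phi_\pm=-\tfrac1\pi\Im F(i)+\tfrac1\pi\Re F'(i)\mp\Im F'(i).$$

Both $\mathcal LF(z)$ and the vector $(\partial_\alpha F(z))_\alpha$ are holomorphic in $z$. By Cauchy's estimate, it suffices to prove the asserted bound for $F(z)$ when $|z-i|\le\frac12$.

Fix such a $z$. Write $\tilde A_\alpha=(A_\alpha)_Y$, and let $\tilde\eta$ be the corresponding covariance mapping. It has rank $r$. Since $Y\ge I$, it satisfies $\tilde\eta(I)\le\beta I$. Put

$$\mathcal R=(\mathcal X_Y-z)^{-1},\quad M=E[\mathcal R],\quad v=\Im M,\quad\Omega=(\Im z)I+s\tilde\eta(v).$$

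Equations (5) and (6) apply with $D_Y$ and $\tilde\eta$. We have $\|M\|\le2$ and $\Omega\ge\frac12I$. Together with the definition of $\Omega$, these give

$$\tilde\eta(v)\le\gamma\Omega.\tag{11}$$

Also $v=(\Im z)E[|\mathcal R|^2]$, and $|x-z|\le\frac32|x-i|$ for real $x$. Hence $v\ge\frac15V(\mathcal X,Y)$, and so

$$\kappa(Y,v)\le10.\tag{12}$$

*Step 1: first derivatives.* We have $\partial_\alpha F=\operatorname{Tr}(\tilde A_\alpha M)$. So $\sum_\alpha|\partial_\alpha F|^2$ is the trace of the map $B\mapsto\tilde\eta(MBM^*)$. This map has rank $r$. By (6) and (11), it sends $\Omega$ to $\tilde\eta(v)\le\gamma\Omega$. Thus (P4) gives

$$\sum_\alpha|\partial_\alpha F|^2\le r\gamma.$$

*Step 2: a formula for $\mathcal LF$.* Equation (5) gives

$$\sqrt s\,\tau(S_Y\mathcal R)=\operatorname{Tr}(I-(D_Y-z)M)=-s\operatorname{Tr}(\tilde\eta(M)M).$$

Hence $\partial_sF=-\frac12\operatorname{Tr}(\tilde\eta(M)M)$. Define $\mathcal C(B)=MBM$ and $\mathcal T(B)=E[\mathcal RB\mathcal R]$. Since $\partial_\alpha^2F=-\operatorname{Tr}(\tilde A_\alpha\mathcal T(\tilde A_\alpha))$, we get

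$$-2\mathcal LF=\sum_\alpha\operatorname{Tr}\big(\tilde A_\alpha(\mathcal T-\mathcal C)(\tilde A_\alpha)\big).$$

Differentiating (5) in $D_Y$ gives $\mathcal T=\mathcal C+s\mathcal C\tilde\eta\mathcal T$. The maps $\mathcal C,\mathcal T,\tilde\eta$ are symmetric for the bilinear form $\operatorname{Tr}(BB')$, so also $\mathcal T=\mathcal C+s\mathcal T\tilde\eta\mathcal C$. Therefore

$$\mathcal T-\mathcal C=s\,\mathcal C\tilde\eta\mathcal C+s^2\,\mathcal C\tilde\eta\mathcal T\tilde\eta\mathcal C.$$

With $\xi_\alpha=s\tilde\eta(M\tilde A_\alpha M)$, this yields

$$-2\mathcal LF=s\sum_{\alpha,\alpha'}\operatorname{Tr}\big(M\tilde A_\alpha M\tilde A_{\alpha'}M\tilde A_\alpha M\tilde A_{\alpha'}\big)+\sum_\alpha\tau(\mathcal R\xi_\alpha\mathcal R\xi_\alpha).\tag{13}$$

*Step 3: the first term of (13).* We use the symmetric polar decomposition from [10]. Write $M=v^{1/2}(B+i)v^{1/2}$ with $B$ Hermitian, and put

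$$P=|B+i|^{1/2}v^{1/2},\qquad O=(B+i)|B+i|^{-1}.$$

Then $O$ is unitary and $\Im O>0$. Moreover,

$$M=P^*OP,\qquad v=P^*(\Im O)P,\qquad P\Omega P^*=\Im O.$$

Let $\hat A_\alpha=P\tilde A_\alpha P^*$, with covariance mapping $\hat\eta$. By (11), $\hat\eta(\Im O)\le\gamma\Im O$. As $\hat\eta$ has rank $r$, (P4) shows that the trace of $\hat\eta^2$ is at most $r\gamma^2$.

Let $\mathbf T=\sum_\alpha O\hat A_\alpha\otimes O\hat A_\alpha$, and let $\mathbf F$ be the flip on $\mathbb C^m\otimes\mathbb C^m$. The double sum in (13) equals $\operatorname{Tr}(\mathbf T^2\mathbf F)$. Its modulus is at most

$$\operatorname{Tr}(\mathbf T^*\mathbf T)=\sum_{\alpha,\alpha'}\big(\operatorname{Tr}\hat A_\alpha\hat A_{\alpha'}\big)^2,$$

which is the trace of $\hat\eta^2$. So the first term of (13) has modulus at most $sr\gamma^2\le r\gamma$.

*Step 4: reduction of the second term to $Q_v$.* The operator $\mathcal R$ is normal. So $\mathcal R=\rho^{1/2}O'\rho^{1/2}$ with $\rho=|\mathcal R|$ and $O'$ unitary. By Cauchy–Schwarz,

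$$|\tau(\mathcal R\xi\mathcal R\xi)|\le\|\rho^{1/2}\xi\rho^{1/2}\|_2^2=\tau(\rho\xi\rho\xi^*).$$

Again by Cauchy–Schwarz, the positive form $q(\xi,\zeta)=\tau(\rho\xi\rho\zeta^*)$ satisfies (7) with $w=E[\rho^2]\le2v$. Hence

$$|\tau(\mathcal R\xi\mathcal R\xi)|\le2Q_v(\xi).\tag{14}$$

*Step 5: the bound on $\sum_\alpha Q_v(\xi_\alpha)$.* We have $\xi_\alpha=\big(s\eta(M_YA_\alpha M_Y)\big)_Y$. Expand

$$s\eta(M_YA_\alpha M_Y)=\sum_jc_{\alpha j}T_j,\qquad c_\alpha\in\mathbb C^r.$$

By (9) and (P1), $\eta$ has norm at most $\beta$ on the Hilbert–Schmidt space. Also $\|M_Y\|\le2$ and $\sum_\alpha\|A_\alpha\|_2^2=\operatorname{Tr}\eta(I)\le\beta m$. Thus

$$\lambda\sum_\alpha|c_\alpha|^2\le16\lambda\beta^3m=16r.$$

Put $\Gamma=\Gamma_Y(v)$, and define the Hermitian matrices

$$U_k=\sum_j\big[(\lambda+\Gamma)^{-1/2}\big]_{kj}(T_j)_Y.$$

By (P2) and (12), $\|\sum_kU_k\otimes\bar U_k\|=\kappa(Y,v)\le10$. We have $Q_v(\xi_\alpha)=c_\alpha^*\Gamma c_\alpha$ and $\Gamma\le\Gamma(\lambda+\Gamma)^{-1}\Gamma+\lambda$. Therefore

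$$\sum_\alpha Q_v(\xi_\alpha)\le\sum_{\alpha,k}\big|\operatorname{Tr}(v^{1/2}U_kv^{1/2}\xi_\alpha)\big|^2+16r.\tag{15}$$

Define

$$\phi(B)=s\,\Omega^{-1/2}\tilde\eta(v^{1/2}Bv^{1/2})\Omega^{-1/2},\qquad B_\alpha=\Omega^{1/2}M\tilde A_\alpha M\Omega^{1/2}.$$

The trace in (15) equals $\operatorname{Tr}(\phi(U_k)B_\alpha)$. So the double sum there equals

$$\operatorname{Tr}\Big[\Big(\sum_k\phi(U_k)\otimes\overline{\phi(U_k)}\Big)\Big(\sum_\alpha B_\alpha\otimes\bar B_\alpha\Big)\Big].$$

The map $\phi$ is completely positive with $\phi(I)\le I$. By (P3), the first factor has norm at most $10$.

The second factor has rank $r$, because it is the matrix of $\tilde\eta$ multiplied on both sides by invertible matrices. By (6) and (11),

$$\sum_\alpha B_\alpha B_\alpha^*=\Omega^{1/2}M\tilde\eta(v)M^*\Omega^{1/2}\le\gamma\,\Omega^{1/2}v\,\Omega^{1/2}\le\gamma I.$$

In the same way $\sum_\alpha B_\alpha^*B_\alpha\le\gamma I$. By (P1), the second factor has norm at most $\gamma$. So the double sum in (15) is at most $10r\gamma$.

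Combining (13), Step 3, (14) and (15) gives

$$2|\mathcal LF|\le r\gamma+2(10r\gamma+16r)\le53r\gamma.$$

Together with Step 1, this proves the lemma. ∎

### 6.5. Proof of Proposition 4

Let $b_\alpha$ be independent standard Brownian motions, and put

$$\mathcal X_\theta=A_0+\sum_\alpha b_\alpha(\theta)A_\alpha+\sqrt{1-\theta}\,S,\qquad0\le\theta\le1.$$

Then $\mathcal X_0=X_{\rm free}$, and we may take $X=\mathcal X_1$.

*Choice of scales.* Set $\theta_0=0$ and $Y_{-1}=I$. As long as $\theta_k<1$, let $Y_k$ minimize $\Lambda(\mathcal X_{\theta_k},\cdot)+J$ over $\{Y\ge Y_{k-1}\}$. The objective is jointly continuous in the data and in $Y-Y_{k-1}$, and it is coercive, so the minimizer can be chosen measurably. Define the stopping time

$$\theta_{k+1}=1\wedge\inf\{\theta\ge\theta_k:\kappa(Y_k,V(\mathcal X_\theta,Y_k))\ge2\}.$$

By Lemma 7(b) and continuity, $\theta_{k+1}>\theta_k$.

*Total cost of the changes of scale.* Put

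$$\delta_k=\Lambda(\mathcal X_{\theta_k},Y_k)-\Lambda(\mathcal X_{\theta_k},Y_{k-1})\ge0.$$

For $k\ge1$, comparison with the competitor $Y_{k-1}$ gives $\delta_k\le J(Y_{k-1})-J(Y_k)$. For $k=0$ we compare with $I+\Xi$ instead. Lemma 5 and $V\le I$ give

$$\Lambda(\mathcal X_0,I+\Xi)-\Lambda(\mathcal X_0,I)\le\operatorname{Tr}\Xi=r.$$

So $\delta_0+J(Y_0)\le r+r\log(1/\lambda)$ by Lemma 7(a). Summing and using $J\ge0$, we obtain on every path

$$\sum_k\delta_k\le r\big(1+\log(1/\lambda)\big)\le C\Delta.\tag{16}$$

*There are finitely many changes.* Fix a path and let $R=\max_\theta\|\mathcal X_\theta\|$. For $Y\ge I$ we have $V(\mathcal X_\theta,Y)\ge(1+R^2)^{-1}I$. Lemma 5 then gives

$$\log\det Y_k-\log\det Y_{k-1}\le(1+R^2)\delta_k.$$

By (16), the increasing sequence $(Y_k)$ is bounded. If the construction never ended, both $Y_k$ and $\theta_k$ would converge. The two sequences

$$\kappa(Y_k,V(\mathcal X_{\theta_k},Y_k))\le1\qquad\text{and}\qquad\kappa(Y_k,V(\mathcal X_{\theta_{k+1}},Y_k))=2$$

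would then have the same limit, which is impossible. Let $Y_*$ denote the last scale.

*Conclusion.* Put $Y(\theta)=Y_k$ on $(\theta_k,\theta_{k+1}]$. This process is predictable. Applying Itô's formula on each of these intervals gives

$$\begin{aligned}\Phi_\pm(X,Y_*)-\Phi_\pm(X_{\rm free},I)={}&\sum_k\big[\Phi_\pm(\mathcal X_{\theta_k},Y_k)-\Phi_\pm(\mathcal X_{\theta_k},Y_{k-1})\big]\\&+\int_0^1\mathcal L\Phi_\pm(\mathcal X_\theta,Y(\theta))\,d\theta+\mathcal M_\pm,\end{aligned}$$

where

$$\mathcal M_\pm=\sum_\alpha\int_0^1\partial_\alpha\Phi_\pm(\mathcal X_\theta,Y(\theta))\,db_\alpha(\theta).$$

By Lemma 5 and (16), the sum over $k$ has modulus at most $C\Delta$. Lemma 8 applies at all times. So the modulus of the time integral and the quadratic variation of the stochastic integral are both at most

$$Cr\int_0^1\gamma(s)\,ds=Cr\big(1+\log(4\beta)\big)\le C\Delta.$$

Now (8) and (9) give

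$$\mathcal M_--C\Delta\le\nu(X)-\nu(X_{\rm free})\le\mathcal M_++C\Delta.$$

By the exponential martingale inequality, each of $\mathbb P(\mathcal M_+>u)$ and $\mathbb P(\mathcal M_-<-u)$ is at most $e^{-u^2/(C\Delta)}$. ∎

### 6.6. Proof of Theorem 3

We return to the original matrix $X$. Let $f(x)=\nu(X-x)$ and $f_0(x)=\nu(X_{\rm free}-x)$. Shifting $A_0$ does not change $\eta$, so Proposition 4 bounds $|f(x)-f_0(x)|$ for each $x$. By Fatou's lemma, the same bound holds for the right limits at $x$.

For the integers $1\le j<m/r$, choose $x_j$ with $f_0(x_j)\le jr\le f_0(x_j+)$. Both functions are increasing and have the same limits at $\pm\infty$. Hence

$$\sup_x|f(x)-f_0(x)|\le r+\max_j\max\big(|f(x_j)-f_0(x_j)|,\ |f(x_j+)-f_0(x_j+)|\big).$$

A union bound gives

$$\mathbb P\Big(\sup_x|f(x)-f_0(x)|>C\Delta+u\Big)\le\frac{4m}r\,e^{-u^2/(C\Delta)}.$$

Since $\Delta\ge\log(2+m/r)$, replacing $u$ by $u+C'\Delta$ for a large absolute constant $C'$ absorbs the factor $4m/r$. ∎

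## 7. Appendix III: Polynomials in GUE and deterministic matrices

Since $A_0$ is arbitrary, Proposition 4 also applies to linearizations. This gives the following improvement of the rates for polynomials in [8].

**Theorem 9.** *Let $p$ be a selfadjoint noncommutative polynomial in two tuples of selfadjoint variables. Let $\mathbf G$ be a tuple of independent $N\times N$ GUE matrices with entries of variance $1/N$, and let $\mathbf D$ be any tuple of deterministic Hermitian $N\times N$ matrices. Let $\mathbf s$ be a free standard semicircular family, free from $M_N(\mathbb C)$. For every $q>0$ there is a constant $C_{p,q}$, independent of $\mathbf D$, such that for all $N\ge2$,*

$$\mathbb P\Big(d_K\big(\mu_{p(\mathbf G,\mathbf D)},\mu_{p(\mathbf s,\mathbf D)}\big)>C_{p,q}\frac{\log N}N\Big)\le N^{-q}.$$

*Proof.* By selfadjoint linearization [26, 22], there is a selfadjoint $d\times d$ matrix

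$$\ell=\begin{bmatrix}\ell_0&\ell_1^*\\\ell_1&\ell_2\end{bmatrix}$$

of polynomials of degree at most one, such that $\ell_2$ has a polynomial inverse and $p=\ell_0-\ell_1^*\ell_2^{-1}\ell_1$. For real $x$, the matrix $\ell-xe_{11}$ is congruent to $\operatorname{diag}(p-x,\ell_2)$.

Evaluate at $(\mathbf G,\mathbf D)$ or at $(\mathbf s,\mathbf D)$. When all arguments are scaled to zero, $\ell_2$ stays invertible. Its negative spectral projection is therefore norm continuous and has constant trace. By (3), for both evaluations,

$$\nu(\ell-xe_{11})=\nu(p-x)+N\nu(\ell_2(0)).$$

The covariance mapping of the Gaussian matrix $\ell(\mathbf G,\mathbf D)$ takes values in $M_d(\mathbb C)\otimes I_N$, so its rank is at most $d^2$. The free models of independent GUE matrices form a standard semicircular family which is free from $M_N(\mathbb C)$; see [27]. Hence the free model of $\ell(\mathbf G,\mathbf D)$ is $\ell(\mathbf s,\mathbf D)$.

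Proposition 4, with $\Delta=\Delta(d^2,dN)$, now bounds

$$|\nu(p(\mathbf G,\mathbf D)-x)-\nu(p(\mathbf s,\mathbf D)-x)|$$

for each $x$. The argument of Section 6.6 makes this bound uniform in $x$. Taking $u$ to be a large multiple of $\log N$ finishes the proof. ∎

By [13], this rate cannot be improved even when $p$ is a single GUE variable.
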